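# On Hamiltonian cycles in regular graphs of degree three with a factor of hexagons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphs of degree three whose vertices are partitioned into hexagons are considered. For symmetric graphs, and for sufficiently well connected ones, Grinberg's condition modulo four is shown to be the only obstacle to a Hamiltonian cycle through all the remaining edges. It follows that every connected vertex-transitive graph of degree three and girth six has a Hamiltonian path. A converse to Rankin's theorem is also obtained.

All graphs below are finite and connected. A *cubic* graph is simple and regular of degree three; other graphs may have loops and multiple edges unless they are called simple. A *hexagon factor* of a cubic graph is a family of disjoint 6-cycles covering all its vertices. The edges outside these cycles are the *cross edges*. Adapting the term of [1], by the *quasiconnectivity* of a graph we understand the least number of edges leaving a set that contains at least three vertices and omits at least three.

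Grinberg [1] found an identity between face lengths which a Hamiltonian cycle imposes, and used it to construct highly connected planar cubic graphs without such cycles. Two restrictions on the faces are now known to restore Hamiltonicity in 3-connected planar cubic graphs: length at most six [2] and even length [3]. Outside the plane two questions remain open. Thomassen conjectured that large cyclic connectivity makes a cubic graph Hamiltonian. Lovász [4] asked whether every vertex-transitive graph has a Hamiltonian path; a cycle of linear length was recently obtained in [5].

Cubic graphs with a factor of quadrilaterals are covered by Kotzig's theory of Euler trails [6]; see also [7]. For hexagons, the closest work is that of Glover and Marušič [8], continued in [9, 10]. It concerns Cayley graphs which are truncated triangulations, and rests on a theorem of Payan and Sakarovitch [11]. We treat hexagon factors, with no surface given, under either a symmetry or a connectivity hypothesis. This settles Lovász's question for cubic graphs of girth six. Neither general question is settled here, and for bipartite graphs that violate the parity condition we obtain only a path.

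The linear model used below comes from Bouchet's isotropic systems [12]. Our main inequality is in the spirit of the min–max theorems for matroid and delta-matroid parity [13, 14], and symmetry enters as it does in the classical use of Gallai's lemma for vertex-transitive graphs. We give all proofs directly, so no result of [12–14] is needed.

Let us call a *system* a 6-regular graph $H$ in which the half-edges at every vertex are arranged in a hexagon, that is, in a cyclic order up to reversal. Contracting a hexagon factor gives a system. Number the half-edges at each vertex $1,\dots,6$ along the hexagon, and consider the pairings
$$A=\{12,34,56\},\qquad B=\{23,45,61\},\qquad C=\{14,25,36\}.$$
A choice of a pairing at each vertex splits the edges into closed trails. Such a *splitting* is *admissible* if it uses only $A$ and $B$. For a contracted hexagon factor, the admissible splittings are exactly the 2-factors containing all cross edges.

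A system is *orientable* if its edges can be directed so that incoming and outgoing half-edges alternate around every vertex. For a contracted hexagon factor this means that the cubic graph is bipartite. In an orientable system a splitting by $A$, $B$, $C$ is a permutation of the edges, and changing the pairing at one vertex multiplies it by a 3-cycle. Hence the parity of the number of trails is the same for all such splittings. We call the system *odd* or *even* accordingly. An even system has no admissible splitting into one trail.

This is Grinberg's condition modulo four. Indeed, let a bipartite cubic graph on $h$ vertices have a Hamiltonian cycle through all cross edges. Attach discs to the $f$ cycles given by choosing $A$ everywhere, and to the $j$ hexagons where the Hamiltonian cycle chooses $B$. We get an orientable surface, of some genus $\gamma$, bounded by that cycle. The sum of Grinberg's weights (length minus two) of its faces is
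$$h-2f+4j=h-2+4\gamma ,$$
so $f$ is odd.

We shall show that there is no other obstacle if one of the following holds:

a) The system is *symmetric*: its automorphism group is transitive on vertices and on edges, and contains, for each vertex, an element turning the hexagon at that vertex by two steps.

b) The graph $H$ is simple, its quasiconnectivity is at least 12, and no edge lies in more than three triangles.

Let $V$ be the vertex set of $H$, and $n=|V|$. Take independent variables $t_v$ $(v\in V)$, and work over the field $F=\mathbb F_2(t_v:v\in V)$. For a vertex $v$, let $S_v$ be the space of vectors in $F^6$ with zero coordinate sum, modulo the all-ones vector. Its coordinates are indexed by the half-edges at $v$. The ordinary scalar product is nondegenerate on this four-dimensional space.

A subspace is *isotropic* if the product vanishes on it; it then has at most half the dimension of the whole space. A subspace is *rational* if it is spanned by vectors over $\mathbb F_2$. The nonzero vectors of $S_v$ over $\mathbb F_2$ are the fifteen vectors $[ij]$ with ones in places $i,j$. Two different ones are orthogonal exactly when their pairs are disjoint. So every pairing spans an isotropic plane, consisting of the vectors constant on its pairs, and every rational isotropic subspace lies in such a plane.

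The planes $A_v,B_v,C_v$ of our three pairings are pairwise complementary. Let $J:A_v\to B_v$ be the map with $a+Ja\in C_v$, that is,
$$J[12]=[45],\qquad J[34]=[61],\qquad J[56]=[23].$$
In the basis $[12],[34]$, the form $\langle a,Ja'\rangle$ is the determinant of $a,a'$. Thus
$$\langle a,Ja'\rangle=0\iff a,\ a'\text{ are linearly dependent}.\tag{1}$$
The plane
$$L_v=\{a+t_vJa:\ a\in A_v\}$$
is therefore isotropic. It meets each of $A_v,B_v,C_v$ only in zero.

Put $S=\bigoplus S_v$ and $L=\bigoplus L_v$. For a set $T$ of vertices, a subscript $T$ will denote projection to $\bigoplus_{v\in T}S_v$.

A *flow* is a function on the edges whose values on the six half-edges at each vertex sum to zero. Flows form a space of dimension $2n+1$. They map to $S$, and only the constant flows map to zero. The image $W$ is rational and has dimension $2n$. It is isotropic, since each edge is counted twice in the scalar product. Hence $W=W^\perp$, and likewise $L=L^\perp$. For any splitting, the intersection of $W$ with the sum of the chosen planes has dimension one less than the number of trails. Set
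$$N=W\cap L,\qquad \delta=\dim N .$$

We first check that
$$\text{some admissible splitting has at most }\delta+1\text{ trails}.\tag{2}$$
Replace the planes $L_v$ one at a time. When we come to $v$, let $R$ be the sum of the current planes at the other vertices, and let $W'$ be the projection of $W\cap(S_v\oplus R)$ to $S_v$. It is isotropic. For every plane $X\subset S_v$,
$$\dim W\cap(X\oplus R)=\dim (W\cap R)+\dim (W'\cap X).$$
If $W'$ meets $A_v$ or $B_v$ only in zero, choose that plane. Otherwise (1) shows that $W'$ is spanned by $a$ and $Ja$ for some $a$. It then meets both $A_v$ and $L_v$ in a line, and we choose $A_v$. In neither case does the dimension of the intersection with $W$ increase. This proves (2).

Suppose from now on that $\delta\ge1$. We shall deduce that $\delta=1$ and that the system is orientable.

A vector with polynomial coordinates lies in a rational subspace exactly when all its coefficient vectors do. Let $U\subseteq W$ be the least rational subspace containing $N$, and put
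$$k=2n-\dim U,\qquad M=L\cap U^\perp .$$
Then $N\subseteq M$. Since $L\cap U=N$ and $M=(L+U)^\perp$, we have $\dim M=k+\delta$.

Let $x\in N$, with $x_u=a_u+t_uJa_u$ for each $u$. The coordinatewise derivative $\partial x/\partial t_v$ lies in $U$, because $U$ is rational. It differs from $Ja_v$ by an element of $L$. So for $y\in M$ with $y_v=b+t_vJb$ we get
$$0=\langle y,\partial x/\partial t_v\rangle=\langle b,Ja_v\rangle .$$
Let $V_0$ be the set of vertices with $N_v=0$; note that $V_0\neq V$. By (1), for every $v\notin V_0$ the projections $M_v$ and $N_v$ are one and the same line. Consequently $\{y\in M:y_v=0\}$ is a hyperplane of $M$.

Divide $V\setminus V_0$ into *classes*, putting two vertices together when their hyperplanes coincide. Let $p$ be the number of classes. An element of all $p$ hyperplanes lies in $\bigoplus_{v\in V_0}L_v$. Therefore
$$k+\delta\le p+2|V_0|.\tag{3}$$

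The decisive property of the classes is that
$$U_T\text{ is isotropic for every class }T.\tag{4}$$
To prove it, note that $M_T=N_T$ is a line; call it $\sigma$. Adjoin a second set of independent variables $t'_v$ to the field. For $I\subseteq V$, substitute $t'_v$ for $t_v$ at the vertices of $I$, and denote the resulting spaces by $L^I,N^I,M^I,\sigma^I$. The rational spaces $W$ and $U$ do not change under this substitution.

Let $u\notin T\cup I$. There is $y\in M^I$ with $y_u=0$ and $y_T\ne0$. For $u\in V_0$ it can be taken in $N^I$; otherwise it exists because $u$ and $T$ have different hyperplanes. This $y$ also lies in $L^{I\cup\{u\}}$, hence in $M^{I\cup\{u\}}$. So $\sigma^I=\sigma^{I\cup\{u\}}$, and by repetition $\sigma^T=\sigma^V$.

Now take $x\in N$ and $x'\in N^T$. They are orthogonal, since both lie in $W$. At each vertex outside $T$ their components lie in the same isotropic plane. Hence $x_T\perp x'_T$, and so $\sigma\perp\sigma^V$. Write a generator of $\sigma$ as a polynomial $\sum_\mu t^\mu s_\mu$ with coefficient vectors $s_\mu$ over $\mathbb F_2$. Then
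$$\sum_{\mu,\nu}t^\mu t'^{\,\nu}\langle s_\mu,s_\nu\rangle=0,$$
so the $s_\mu$ span an isotropic subspace. Its preimage in $S$ is rational and contains $N$, hence contains $U$. This proves (4).

Let us now count the flows that map into $U$. They form a space $\hat U$ of dimension $2n+1-k$. Each of them is constant on the six half-edges at any vertex of $V_0$, since $U_v=0$ there. If $\{v\}$ is a class by itself, then by (4) there is a pairing at $v$ on whose pairs all these flows are constant.

Let $s$ be the number of such one-vertex classes, and $q=p-s$ the number of *large* classes. Split each of the $s$ vertices, according to its pairing, into three vertices of degree two, called *passages*, and suppress them. We obtain a 6-regular graph $H'$, possibly disconnected or empty, together with some number $c$ of closed trails consisting of passages only.

A *piece* is a component of the subgraph of $H'$ induced by $V_0$ or by one large class. Let $\beta(P)$ be the number of edges of $H'$ leaving a piece $P$. We use $\sum_0$ for a sum over the pieces in $V_0$, and $\sum_1$ for a sum over the other pieces. The dimension of $\hat U$ is estimated in three steps.

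The restriction of $\hat U$ to the edges meeting $V_0$ has dimension at most $\sum_0 1$, since each flow is constant on the edges meeting one such piece. Pass to the flows vanishing on those edges.

Next take the large classes in turn. At a class $T$, consider the flows already vanishing on all edges from $T$ to $V_0$ and to earlier classes. The edges inside $T$ are counted twice in (4). So the restrictions of these flows to the edges from $T$ to later classes form an isotropic space, of dimension at most half the number of those edges. Pass again to the flows vanishing there. Over all classes, the dimension lost is at most half the number of edges joining different large classes, which is
$$\tfrac14\textstyle\sum_1\beta(P)-\tfrac14\sum_0\beta(P).$$

The remaining flows are supported on the $c$ closed trails and inside the pieces of large classes. A piece $P$ has cycle rank $2|P|-\beta(P)/2+1$. Altogether,
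$$\dim\hat U\le c+\textstyle\sum_0\bigl(1-\tfrac14\beta(P)\bigr)+\sum_1\bigl(2|P|+1-\tfrac14\beta(P)\bigr).$$
By (3), $\delta+1\le p+2|V_0|+\dim\hat U-2n$. Substituting $n=s+|V_0|+\sum_1|P|$, we arrive at
$$\delta+1\le q-s+c+\sum_P\bigl(1-\tfrac14\beta(P)\bigr),\tag{5}$$
where the sum is over all pieces.

We claim that under either hypothesis $V$ is a single class.

Assume a). An automorphism acts on $S$ and preserves $W$, the scalar product and the planes $C_v$. If it takes $v$ to $w$, let it also take $t_v$ to $t_w$ or to $t_w^{-1}$, according as $A_v$ goes to $A_w$ or to $B_w$. With this action on scalars it preserves $L$, and hence $N$, $U$, $M$ and the division into classes. By transitivity $V_0$ is empty.

If $\{v\}$ were a class, $U_v$ would be a nonzero rational isotropic subspace invariant under the turn by two steps. It could not contain a vector $[ij]$ with $i-j$ even, since such a vector is not orthogonal to its turn. So it would be one of $A_v,B_v,C_v$. This is impossible, as it contains the line $N_v\subset L_v$.

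Thus $s=c=0$ and $q\le n/2$. If there were several classes, some edge would join two of them, and by transitivity every edge would. All pieces would then be single vertices with $\beta=6$, and (5) would give $\delta+1\le q-n/2\le0$. So $V$ is one class.

Assume b), and suppose that $V$ is not a class. Then no piece is all of $V$. Let $\iota(P)$ be the number of passages on the edges of $H'$ inside $P$, and put
$$w(P)=\tfrac14\beta(P)+\tfrac13\iota(P).$$
There are $3s$ passages. Since $H$ is simple, each of the $c$ closed trails contains at least three of them. So (5) gives
$$\delta+1\le q+\sum_P\bigl(1-w(P)\bigr).\tag{6}$$

Let $d$ be the number of edges of $H$ leaving $P$, and let $j$ be the number of edges of $H'$ inside $P$ with exactly one passage. Each inner edge with passages accounts for two of the $d$ edges, and the other $\beta(P)$ of them continue as edges of $H'$ leaving $P$. Hence
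$$w(P)\ge \tfrac14d-\tfrac16j\ge\tfrac16d .$$
There are four cases.

- If $P$ is one vertex, then $d=6$ and $j=0$, so $w(P)\ge 3/2$.
- If $P$ consists of two vertices adjacent in $H$, then $d=10$ and $j\le3$, so $w(P)\ge2$.
- If $P$ is any other piece with at most $n-3$ vertices, then $d\ge12$, so $w(P)\ge2$.
- If $P$ has $n-2$ or $n-1$ vertices, then $d\ge6$, so $w(P)\ge1$. There is at most one such piece, since $n\geq 7$.

Thus no piece contributes a positive term to (6). A large class has either a piece with several vertices or at least two pieces with one vertex. So its pieces cancel its contribution of 1 to $q$, except possibly for the one class containing a piece of the last kind. We get $\delta+1\le1$, a contradiction. The claim is proved.

Now (3) reads $k+\delta\le1$. So $\delta=1$ and $U=W$. It remains to construct the orientation.

Define a quadratic form on $S_v$ by $Q(a+b)=\langle a,b\rangle$ for $a\in A_v$, $b\in B_v$, and extend it to $S$ by summation. Then
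$$Q(x+y)=Q(x)+Q(y)+\langle x,y\rangle,$$
and $Q$ vanishes on $L$ by (1). If $w_i$ is a basis of $W$ over $\mathbb F_2$, then
$$Q\Bigl(\sum\lambda_iw_i\Bigr)=\Bigl(\sum\lambda_iQ(w_i)\Bigr)^2 .$$
So the zeros of $Q$ in $W$ form a rational subspace. It contains $N$, hence $U=W$.

Direct calculation gives $Q[ij]=1$ exactly when $i-j$ is even. Applying $Q$ to the indicator flow of a cycle of $H$, we see that every cycle passes an even number of times between half-edges of equal parity. Choose at one vertex the odd half-edges to be outgoing, and propagate the choice along a spanning tree. The condition just obtained, applied to the fundamental cycles, says that every other edge is also outgoing at exactly one end. So the system is orientable.

We have shown that $\delta\le1$, and that $\delta=0$ unless the system is orientable. Together with (2) and the parity condition, this gives our main result.

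**Theorem.** *Let a system satisfy a) or b). Then it has an admissible splitting into at most two trails. It has an admissible splitting into one trail if and only if it is non-orientable, or is orientable and odd.*

The number 12 in b) cannot be lowered. Since all cuts of a 6-regular graph are even, it suffices to give an example of quasiconnectivity at least 10.

Take the triangular lattice on $\mathbb Z_6\times\mathbb Z_6$ with its natural cyclic orders. It is orientable, and it is even because $C$ splits it into 18 straight lines. Its quasiconnectivity is at least 12. Otherwise some cut divides at most five lines, so in some direction it divides at most one. If undivided lines of that direction occur on both sides, all twelve other lines are divided. If not, one side lies within a single line, and three of its vertices lie on six divided lines.

Index nine copies of this lattice by the points of the affine plane of order three. Take as 15 triples the twelve lines of the plane, with one parallel class repeated. Each point lies in five triples, and every division of the points into two nonempty parts divides at least five triples. Mark five disjoint edges in each copy, one for each triple through its point. For each triple, subdivide its three marked edges by one common new vertex, numbered so that these edges give the pairing $\{14,23,56\}$.

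With this pairing at the new vertices and $A$ or $B$ elsewhere, there are at least 18 trails. Changing it to $A$ or $B$ at one vertex re-pairs only four half-edges, and so removes at most one trail. Every admissible splitting therefore has at least $18-15=3$ trails.

The graph is simple, and each edge lies in at most two triangles. Suppose a cut with at least three vertices on each side has fewer than 10 edges. Then at most one vertex in all the copies together is separated from the rest of its copy.

- If the copies lie on one side, the other side contains two new vertices, which give at least 10 cut edges.
- Otherwise at least five new vertices are attached to copies on both sides. Each gives two cut edges, except that one of them may be adjacent to the separated vertex, which itself gives five.

Both cases are contradictory, so the example has the required properties.

Let us return to cubic graphs. Suppose a hexagon factor is invariant under a vertex-transitive group. The stabilizer of a hexagon is transitive on its six vertices, and so contains the turn by two steps. The contracted system therefore satisfies a). Its $C$-trails all have the same length, so their number divides $3n$ and is odd whenever $n$ is odd. Finally, two cycles covering a connected graph can be joined by an edge into a Hamiltonian path. We obtain the following.

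**Corollary 1.** *Let a cubic graph have a hexagon factor which is invariant under a vertex-transitive group, or whose contraction satisfies b). Then the graph has a Hamiltonian path. It has a Hamiltonian cycle through all cross edges unless it is bipartite and its system is even. In the vertex-transitive case this exception requires the order to be divisible by 12.*

This applies to every cubic Cayley graph generated by an involution and an element of order six. It also applies to every Cayley graph generated by three distinct involutions, two of which have product of order three. The corresponding statement for order two is due to Rapaport-Strasser [7].

Potočnik and Vidali [15, Theorem 1] proved that every connected cubic vertex-transitive graph of girth six is one of the following:

- the Desargues graph;
- the skeleton of a hexagonal map on the torus;
- the truncation of a 6-regular graph with respect to an arc-transitive dihedral scheme;
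- the truncation of an arc-transitive map with triangular faces.

The Desargues graph is Hamiltonian. Graphs of the second kind are Cayley graphs of generalized dihedral groups [16], and are Hamiltonian [17]. Graphs of the third kind have a hexagon factor invariant under a vertex-transitive group, so Corollary 1 applies.

The fourth kind is essentially the setting of [8], but it too follows from the Theorem. Each triangle of the map becomes a hexagon, and each vertex of the truncation lies on two of these hexagons. The group of the map is transitive on the vertices of the truncation, so it has one or two orbits on the hexagons. If there are two, either orbit is an invariant hexagon factor.

If there is one orbit, form the system whose vertices are the hexagons and whose edges are the vertices of the truncation. The stabilizer of a hexagon acts on its six vertices through symmetries of the triangle, with at most two orbits. It therefore contains the turn by two steps, and a) holds. One admissible trail is a Hamiltonian cycle of the truncation. Two trails, each a cycle or an edge traversed twice, give a Hamiltonian path.

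If this system is orientable, the outgoing half-edges orient the triangles coherently. One admissible splitting has a trail around each vertex of the map. By Euler's formula the number of these vertices has the parity of $f/2$, where $f$ is the number of triangles. The truncation has $3f$ vertices, so the system can be even only if its order is divisible by 12. All four kinds are now covered.

**Corollary 2.** *Every connected cubic vertex-transitive graph of girth six has a Hamiltonian path. If its order is not divisible by 12, it has a Hamiltonian cycle.*

The last application concerns directed cycles. Let a finite group $\Gamma$ be generated by $x$ and $y$, and consider the Cayley digraph with arcs $g\to gx$ and $g\to gy$. Rankin [18] proved that if $r=xy^{-1}$ has odd order and the digraph is Hamiltonian, then $\langle x\rangle$ has odd index in $\Gamma$.

Let $r$ have order three. Form a system with a vertex for each coset $g\langle r\rangle$, and an edge for each element $g$. The edge $g$ has a half-edge $g^+$ at $g\langle r\rangle$ and a half-edge $g^-$ at $gx^{-1}\langle r\rangle$. The hexagon at $g\langle r\rangle$ is
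$$g^+,\ (gx)^-,\ (gr)^+,\ (grx)^-,\ (gr^2)^+,\ (gr^2x)^- .$$
Since $ry=x$, the neighbours of $g^+$ in this hexagon are $(gx)^-$ and $(gy)^-$. So admissible splittings are exactly the partitions of $\Gamma$ into directed cycles.

The system is orientable. It is symmetric under left multiplication, and $grg^{-1}$ gives the required turn. Using $x$ everywhere gives $|\Gamma:\langle x\rangle|$ trails. As the digraph is strongly connected, two directed cycles covering it can be joined into a directed Hamiltonian path. Rankin's condition thus becomes sufficient.

**Corollary 3.** *Let a finite group $\Gamma$ be generated by $x$ and $y$, with $xy^{-1}$ of order three. Then its Cayley digraph has a directed Hamiltonian path. It has a directed Hamiltonian cycle if and only if $|\Gamma:\langle x\rangle|$ is odd.*

For example, the cycles $x=(1\,2\,\dots\,m)$ and $y=(1\,2\,\dots\,m-2)$, with $m\ge5$, generate the alternating or the symmetric group of degree $m$, and $xy^{-1}$ is a 3-cycle. Their digraph has a Hamiltonian path but no Hamiltonian cycle. The order three cannot be replaced by five: by Milnor's observation (see [19]), the digraph of $A_5$ generated by elements of orders two and three has no Hamiltonian path.

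**References**

1. E. Grinberg, On planar regular graphs degree three without Hamiltonian cycles, *Latvian Math. Yearbook* 4 (1968), 51–58; English translation, arXiv:0908.2563.
2. F. Kardoš, A computer-assisted proof of the Barnette–Goodey conjecture, *SIAM J. Discrete Math.* 34 (2020).
3. OpenAI, Paired states and Hamiltonian cycles in cubic bipartite planar graphs, preprint, 2026.
4. L. Lovász, Problem 11, in *Combinatorial Structures and their Applications*, Gordon and Breach, 1970.
5. J. Ma, Z. Zhao, Linear circumference in vertex-transitive graphs, arXiv:2610.02053.
6. A. Kotzig, Eulerian lines in finite 4-valent graphs and their transformations, in *Theory of Graphs* (Tihany, 1966), Academic Press, 1968.
7. E. Rapaport-Strasser, Cayley color groups and Hamilton lines, *Scripta Math.* 24 (1959), 51–58.
8. H. Glover, D. Marušič, Hamiltonicity of cubic Cayley graphs, *J. Eur. Math. Soc.* 9 (2007), 775–787.
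9. H. Glover, K. Kutnar, D. Marušič, Hamiltonian cycles in cubic Cayley graphs: the ⟨2,4k,3⟩ case, *J. Algebraic Combin.* 30 (2009), 447–475.
10. H. Glover, K. Kutnar, A. Malnič, D. Marušič, Hamilton cycles in (2,odd,3)-Cayley graphs, *Proc. London Math. Soc.* 104 (2012).
11. C. Payan, M. Sakarovitch, Ensembles cycliquement stables et graphes cubiques, *Cahiers Centre Études Recherche Opér.* 17 (1975).
12. A. Bouchet, Isotropic systems, *European J. Combin.* 8 (1987), 231–244.
13. L. Lovász, Matroid matching and some applications, *J. Combin. Theory Ser. B* 28 (1980), 208–236.
14. J. Geelen, S. Iwata, K. Murota, The linear delta-matroid parity problem, *J. Combin. Theory Ser. B* 88 (2003), 377–398.
15. P. Potočnik, J. Vidali, Cubic vertex-transitive graphs of girth six, arXiv:2005.01635.
16. B. Alspach, M. Dean, Honeycomb toroidal graphs are Cayley graphs, *Inform. Process. Lett.* 109 (2009).
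17. J. Chen, J. Ou, Y.-L. Qin, B. Xia, K. Yuan, Hamilton cycles in generalized dihedral Cayley graphs and digraphs, arXiv:1810.13311.
18. R. A. Rankin, A campanological problem in group theory, *Proc. Cambridge Philos. Soc.* 44 (1948), 17–25.
19. D. W. Morris, On Cayley digraphs that do not have hamiltonian paths, arXiv:1306.5443.
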